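\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Obb}{\mathbb{O}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\cbf}{\mathbf{c}}
\newcommand{\dbf}{\mathbf{d}}
\newcommand{\m}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\q}[2]{{[#1]_{#2}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
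\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\sloppy

\title[Dominated conjugates]{Dominated conjugates\\ and decreasing height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panti attached a continued fraction algorithm to each of the nine
commensurability classes of noncocompact triangle groups with quadratic
invariant trace field, and proved that its symbolic orbits split into blocks
along which the Weil height decreases. His proof lists the blocks, algorithm
by algorithm, and checks them by computation. We give a short proof that
covers the nine algorithms at once and needs no list.

After a diagonal change of coordinates, each defining matrix dominates its
Galois conjugate entry by entry, and strictly in at least one entry. Under
multiplication this becomes an exponential gap, and the theorem follows. The
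same domination yields a modified height that decreases at every single step,
and with it a proof of termination in a few lines.
\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11A55; 37P30.}

\maketitle

\section{Introduction}\label{sec:intro}

The ordinary continued fraction of a rational number is finite because a
nonnegative integer matrix makes positive vectors longer, so that undoing it
lowers the height. Over a real quadratic field $K$ the height involves two
embeddings. A nonnegative matrix still lengthens a positive vector, but the
conjugate matrix may shorten the conjugate vector by a larger factor. To prove
termination one has to show that, in the long run, the first effect prevails.

In~\cite{panti} Panti constructs nine piecewise-projective maps $T$ of
$[0,\infty]$, one for each commensurability class of noncocompact triangle
groups whose invariant trace field $K$ is quadratic. His main
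theorem~\cite[Theorem~5.3]{panti} says that each of them has a complete set of
decreasing blocks. We recall the exact meaning of this in
Definition~\ref{def:blocks}; informally, it is the following property.
\begin{itemize}
\item[(H)] A symbolic sequence that does not end in an infinite parabolic run
can be cut into finite blocks, in such a way that the Weil height of any point
of $K$ drops while the point travels through a block.
\end{itemize}
The proof in~\cite{panti} exhibits for each map a list of infinite families of
blocks (twenty families in the hardest case), and leaves to computation the
inequalities required for each family. We know of no other proof. In this
paper we obtain the theorem from a single argument, in a slightly stronger
form: one rule produces the blocks for all nine maps, and the height is at
least halved across every block (Theorem~\ref{thm:main}).

Property~(H) implies that every point of $\PP^1K$ is a cusp. This consequence
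has a longer history. Leutbecher~\cite{leutbecher67}, \cite{leutbecher74}
proved it for the four quadratic Hecke groups. McMullen proved it for lattice
Veech groups with quadratic trace field by means of the Veech
dichotomy~\cite[Appendix]{mcmullen03}, and later by descent on a height
attached to an abelian variety with real multiplication~\cite{mcmullen22}. In
higher degree the description of the cusps is open; see~\cite{winsor} for a
recent account. The proofs by Leutbecher and McMullen do not address the
blocks of~\cite{panti}.

Our tool is the comparison of a nonnegative matrix with its Galois conjugate,
one entry at a time. Comparisons of this kind are not new. Bogomolny and
Schmit~\cite[Appendix~A]{bogomolnyschmit} work with the entries of an explicit
coding of the Hecke groups to show that conjugation shrinks traces. The
inequality for traces also follows from the modular embeddings of Cohen and
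Wolfart~\cite{cohenwolfart}, see~\cite{schmutzwolfart}, and it is applied to
the convergents of Rosen fractions in~\cite{bhs}. The ratios between matrix
entries and their conjugates are studied in depth in~\cite{mcmullen22}. What we
add is the remark that all of Panti's matrices are dominant in suitable
coordinates, an elementary way of making the gap uniform along parabolic runs,
and the deduction of~(H).

In~\S\ref{sec:algorithms} we recall the nine maps and write them with one
formula. In~\S\ref{sec:conjugates} we prove the domination, and show that it
improves exponentially along words. In~\S\ref{sec:height} we turn to heights;
there we also give the direct proof of termination, which is independent of
the blocks. The main theorem is stated and proved in~\S\ref{sec:blocks}. Its
proof takes from~\cite{panti} only the construction of the maps and the
definition of the blocks.

\section{Continued fraction algorithms}\label{sec:algorithms}

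\begin{notation}
Matrices act on $\PP^1\Rbb$ by $\smat abcd*x=(ax+b)/(cx+d)$. Absolute values
and inequalities of matrices and vectors are taken entrywise; thus $X<Y$ means
strict inequality in every entry, and $X$ is \newword{strictly positive} if
$X>0$. We write $\norm{\cdot}$ for the maximum norm on $\Rbb^2$ and for the
associated operator norm, which is the largest row sum of $\abs X$. We set
$I_0=[0,\infty]$, $\tau=(1+\sqrt5)/2$, and $\lambda_n=2\cos(\pi/n)$.
\end{notation}

Each of the maps in~\cite[\S3]{panti} corresponds to a row of
Table~\ref{table}. We fix a row once and for all, let $\Obb$ be the ring of
integers of $K$, and put
\[
r=(l-1)(m-1),\qquad w=\lambda_l+\lambda_m.
\]

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccccc}
case in~\cite{panti} & $K$ & $(l,m)$ & $s$ & $w^2$\\ \hline
$(2,5,\infty)$ & $\Qbb(\sqrt5)$ & $(2,5)$ & $1$ & $1+\tau$\\
$(3,4,\infty)$ & $\Qbb(\sqrt2)$ & $(3,4)$ & $1$ & $3+2\sqrt2$\\
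$(3,5,\infty)$ & $\Qbb(\sqrt5)$ & $(3,5)$ & $1$ & $2+3\tau$\\
$(3,6,\infty)$ & $\Qbb(\sqrt3)$ & $(3,6)$ & $1$ & $4+2\sqrt3$\\ \hline
$(4,\infty,\infty)$ & $\Qbb(\sqrt2)$ & $(2,8)$ & $\lambda_8\m$ & $2+\sqrt2$\\
$(5,\infty,\infty)$ & $\Qbb(\sqrt5)$ & $(2,10)$ & $\lambda_{10}\m$ & $2+\tau$\\
$(6,\infty,\infty)$ & $\Qbb(\sqrt3)$ & $(2,12)$ & $\lambda_{12}\m$ & $2+\sqrt3$\\
$(4,6,\infty)$ & $\Qbb(\sqrt6)$ & $(4,6)$ & $\sqrt3-\sqrt2$ & $5+2\sqrt6$\\
$(4,12,\infty)$ & $\Qbb(\sqrt3)$ & $(4,12)$ & $\lambda_{12}\m$ & $6+3\sqrt3$
\end{tabular}
\medskip
\caption{The nine algorithms.}\label{table}
\end{table}

The map $T\colon I_0\to I_0$ is given by nonnegative matrices
$A_1,\ldots,A_r\in\GL_2\Obb$ with $\det A_a=(-1)^{r-a}$. The intervals
$I_a=A_a*I_0$ tile $I_0$ from left to right, and $T$ is the continuous map
that acts as $A_a\m$ on $I_a$. To describe the matrices, let
\begin{gather*}
F=\mat0110,\qquad Q=\mat{\lambda_l}{1}{-1}{0},\qquad
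R=\mat{0}{1}{-1}{\lambda_m},\\
P_x=\mat{-1}{x}{0}{1},\qquad M_x=\mat{1}{0}{x}{-1},
\end{gather*}
and $(\alpha,\beta,\gamma,\delta)=
(s\lambda_m,\,s\m\lambda_m,\,-s\lambda_l,\,-s\m\lambda_l)$.
Up to sign, the $A_a$ are the following matrices, for $1\le i<m$ and
$1\le j<l$, numbered according to the order of their intervals.
\begin{itemize}
\item In the first four rows~\cite[\S3.1]{panti}: the products $R^iQ^j$,
multiplied on the right by $F$ when $a$ is odd.
\item In the last five rows~\cite[\S\S3.2, 3.3]{panti}: the products $V_iU_j$,
where $V_i=M_\beta P_\alpha M_\beta\cdots$ has $i$ alternating factors and
$U_j=P_\gamma M_\delta P_\gamma\cdots$ has $j$. (For $l=2$, the matrix
$U_1=P_0$ is called $J$ in~\cite{panti}.)
\end{itemize}

For $n\ge2$ let $\q kn=\sin(k\pi/n)/\sin(\pi/n)$. We have $\q0n=0$, $\q1n=1$,
\begin{equation}\label{eq:recurrence}
\q{k-1}n+\q{k+1}n=\lambda_n\q kn,\qquad \q{n-k}n=\q kn,
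\end{equation}
so that $\q kn\in\Zbb[\lambda_n]$. For $1\le k<n$ the matrix
\[
C_{n,k}=\mat{\q{k-1}n}{\q kn}{\q kn}{\q{k+1}n}
\]
is nonnegative and has determinant $-1$. Finally, we change coordinates by
setting
\[
D=\mat s001,\qquad B_a=D\m A_aD.
\]

\begin{lemma}\label{lem:form}
Every $B_a$ equals $C_{m,i}C_{l,j}$ or $C_{m,i}C_{l,j}F$, for some $1\le i<m$
and $1\le j<l$. The matrices $B_2,\ldots,B_{r-1}$ are strictly positive, while
\[
B_r=\mat1w01,\qquad B_1=\mat10w1\ \text{ or }\ \mat011w.
\]
\end{lemma}

\begin{proof}
Conjugation by $D$ takes $M_\beta,P_\alpha,P_\gamma,M_\delta$ to
$RF,FR,-QF,-FQ$, hence $V_i$ to $R^iF^i$ and $U_j$ to $\pm Q^jF^j$. Since
$FQ^j=-Q^{l-j}F$, in all nine cases $B_a$ has the form $\pm R^iQ^jF^e$, with
$i,j$ in the stated ranges. By~\eqref{eq:recurrence} and induction,
$R^iP_0=C_{m,i}$ and $P_0Q^j=-C_{l,l-j}$. As $P_0^2$ is the identity and
$B_a\ge0$, the first statement follows.

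The entries of $C_{m,i}C_{l,j}$ are
\begin{equation}\label{eq:entries}
\begin{aligned}
x_{11}&=\q{i-1}m\q{j-1}l+\q im\q jl, &\quad
x_{12}&=\q{i-1}m\q jl+\q im\q{j+1}l,\\
x_{21}&=\q im\q{j-1}l+\q{i+1}m\q jl, &
x_{22}&=\q im\q jl+\q{i+1}m\q{j+1}l.
\end{aligned}
\end{equation}
One of them vanishes only if $(i,j)$ is $(1,l-1)$ or $(m-1,1)$. The product is
then $\smat10w1$ or $\smat1w01$, and its interval contains $0$ or $\infty$,
respectively. Since $\det B_r=1$, the second statement follows.
\end{proof}

We treat $1,\ldots,r$ as letters. For a word $\bbf=b_0\cdots b_u$ we write
$A_\bbf=A_{b_0}\cdots A_{b_u}$, and likewise $B_\bbf$. A \newword{symbolic
orbit} of $x\in I_0$ is a sequence $a_0a_1\cdots$ with $T^n(x)\in I_{a_n}$ for
all $n$; it satisfies $x=A_{a_0\cdots a_{n-1}}*T^n(x)$.

\begin{definition}
The letter $r$ is \newword{parabolic}, and so is the letter $1$ if
$\det A_1=+1$. A position $u\ge1$ in a finite or infinite word $b_0b_1\cdots$
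is a \newword{turn} if $b_u\ne r$ and $b_{u-1}b_u$ is not a repeated parabolic
letter.
\end{definition}

We will use two facts about turns.
\begin{itemize}
\item[(T1)] If $\bbf$ has a turn, then $B_\bbf$ and $A_\bbf$ are strictly
positive.
\item[(T2)] An infinite sequence has infinitely many turns, unless it ends
with $\overline p=ppp\cdots$ for a parabolic letter $p$.
\end{itemize}
For (T1), note that a product of invertible nonnegative matrices is strictly
positive as soon as some consecutive subproduct is. By Lemma~\ref{lem:form} it
is thus enough to look at $B_rB_1$, and at $B_1^2$ when $\det A_1=-1$; these
are strictly positive. For (T2), note that after the last turn a letter can be
followed only by $r$ or, if it is parabolic, by itself.

\section{Galois conjugates}\label{sec:conjugates}

The field $\Qbb(\lambda_l,\lambda_m)$ is real and Galois over $\Qbb$, and
contains $K$ and $s$. We extend the nontrivial automorphism of $K$ to it, and
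denote the extension by $x\mapsto x'$. Every number in the last column of
Table~\ref{table} is the sum of a positive rational and a positive rational
multiple of $\sqrt2$, $\sqrt3$, $\sqrt5$, or $\sqrt6$. Hence
\begin{equation}\label{eq:w}
\abs{w'}<w.
\end{equation}

\begin{lemma}\label{lem:domination}
For every letter $a$ we have $\abs{B_a'}\le B_a$ and $\abs{B_a'}\ne B_a$.
\end{lemma}

\begin{proof}
We first show that $\abs{\q kn'}\le\q kn$ for $n\in\set{l,m}$ and $0<k<n$.
(This is a known property of Frobenius--Perron dimensions,
see~\cite[\S3.3]{egno}; we include a proof.) Let $\eta$ be the largest of the
ratios $\abs{\q kn'}/\q kn$. By symmetry it is attained at some $k\le n/2$.
Summing the identities $\sin x\sin(2i-1)x=\sin^2ix-\sin^2(i-1)x$ at $x=\pi/n$
gives
\[
\q kn^2=\q1n+\q3n+\cdots+\q{2k-1}n,
\]
where all indices are less than $n$. Conjugating, we get
$\eta^2\q kn^2\le\eta\q kn^2$, so $\eta\le1$. The inequality
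$\abs{B_a'}\le B_a$ now follows from~\eqref{eq:entries} and the triangle
inequality.

Suppose that it is an equality. Then conjugation fixes the squares of the four
numbers in~\eqref{eq:entries}. Since $x_{11}x_{22}=x_{12}x_{21}+1$, it also
fixes
\[
(x_{12}+x_{21})^2=x_{12}^2+x_{21}^2+x_{11}^2x_{22}^2-x_{12}^2x_{21}^2-1.
\]
But~\eqref{eq:recurrence} gives $x_{12}+x_{21}=w\q im\q jl$, and
by~\eqref{eq:w} this positive number is strictly larger than the absolute
value of its conjugate. This is a contradiction.
\end{proof}

Since $\abs{XY}\le\abs X\,\abs Y$, the lemma gives $\abs{B_\bbf'}\le B_\bbf$
for every word $\bbf$. Our key estimate is that each group of five turns gains
a fixed factor, however long the parabolic runs between the turns may be.

\begin{theorem}\label{thm:gap}
There exists $0<\theta<1$ such that, for every $k\ge1$ and every word $\bbf$
with $5k-1$ turns, we have $\abs{B_\bbf'}\le\theta^kB_\bbf$.
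\end{theorem}

\begin{proof}
Cutting $\bbf$ just before every fifth turn splits it into $k$ words with four
turns each. It is therefore enough to treat $k=1$.

Let $\bbf$ have four turns, and write $\bbf=\cbf a\dbf$, where $a$ is the
letter at the second turn. The first turn of $\bbf$ is a turn of $\cbf$, and
the fourth is a turn of $\dbf$. By (T1), $B_\cbf$ and $B_\dbf$ are strictly
positive. As $B_a-\abs{B_a'}$ is nonnegative and nonzero, we obtain, in every
entry,
\begin{equation}\label{eq:strict}
\abs{B_\bbf'}\le B_\cbf\abs{B_a'}B_\dbf<B_\cbf B_aB_\dbf=B_\bbf.
\end{equation}

Call a word \newword{reduced} if it has no factor $pp$ with $p$ parabolic. In
a reduced word every position $u\ge1$ that is not a turn carries the letter
$r$, and no two such positions are adjacent. So there are only finitely many
reduced words with four turns. By~\eqref{eq:w} and~\eqref{eq:strict} we can
choose $\theta<1$ such that $\abs{w'}\le\theta w$, and such that
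$\abs{B_\bbf'}\le\theta B_\bbf$ for all of these words.

Doubling a parabolic letter does not change the number of turns, so every word
with four turns comes from a reduced one with four turns by repeated doubling.
It remains to see that doubling preserves the inequality. If $p$ is parabolic,
then $B_p^2=B_p+wE$, where $E$ is $\smat0100$ or $\smat0010$. Hence, for any
words $\cbf,\dbf$,
\[
B_{\cbf pp\dbf}=B_{\cbf p\dbf}+wB_\cbf EB_\dbf.
\]
The second summand $X$ satisfies $\abs{X'}\le\theta X$, because
$\abs{w'}\le\theta w$. If the first summand does too, then so does the sum.
\end{proof}

We record how these inequalities read in the original coordinates. Let
$\rho=\abs{s'}/s$ and $S=\smat\rho001$. From $A_\bbf=DB_\bbf D\m$ we get
\begin{equation}\label{eq:transfer}
\abs{A_\bbf'}=S\bigl(D\abs{B_\bbf'}D\m\bigr)S\m.
\end{equation}
Thus Lemma~\ref{lem:domination} and Theorem~\ref{thm:gap} remain true with
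$\abs{A_\bbf'}$ in place of $\abs{B_\bbf'}$ and $SA_\bbf S\m$ in place of
$B_\bbf$.

\begin{example}
The worst behaved matrix in~\cite{panti} is $A_{13}$ of case $(4,6,\infty)$,
which lowers the height on a dense subset of $I_0$. It does not dominate its
conjugate, because of its upper right entry, but $B_{13}=C_{6,5}C_{4,3}$ does:
\[
A_{13}=\mat{1+\sqrt6}{3-\sqrt6}{2+\sqrt6}{1},\quad
B_{13}=\mat{\sqrt6+1}{\sqrt3}{\sqrt2}{1},\quad
\abs{B_{13}'}=\mat{\sqrt6-1}{\sqrt3}{\sqrt2}{1}.
\]
\end{example}

\section{The height on the projective line}\label{sec:height}

Let $x\in\PP^1K$ be represented by $v=(v_1,v_2)\in\Obb^2$. Its absolute Weil
height $H(x)\ge1$ is given by
\[
H(x)^2=\frac{\norm v\,\norm{v'}}{[\Obb:\Obb v_1+\Obb v_2]};
\]
see~\cite[\S1.5]{bombierigubler}. For a nonnegative matrix
$A=\smat abcd\in\GL_2\Obb$ of determinant $\pm1$, Panti defines
\begin{gather*}
f_A(x)=\frac{\max(ax+b,\,cx+d)}{\max(x,1)},\qquad
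t(A)=\max\bigl(\abs{a'}+\abs{c'},\,\abs{b'}+\abs{d'}\bigr),\\
E^\sharp(A)=\set{x\in I_0:f_A(x)>t(A)}.
\end{gather*}
Both $f_A$ and $t(A)$ can be expressed through norms. We have
$f_A(x)=\norm{Av}/\norm v$ for any vector $v$ representing $x\in I_0$ (this
includes $x=\infty$), and $t(A)=\norm{(A')\m}$. This makes the relevant part
of~\cite[Theorem~4.3]{panti} immediate.

\begin{lemma}\label{lem:height}
For $x\in\PP^1K\cap I_0$ we have $H(A*x)^2\ge H(x)^2f_A(x)/t(A)$.
\end{lemma}

\begin{proof}
The entries of $v$ and of $Av$ generate the same ideal. Moreover
$\norm{Av}=f_A(x)\norm v$ and $\norm{v'}\le t(A)\norm{A'v'}$.
\end{proof}

If one only wants termination, a different height does better. The following
theorem relies on Lemma~\ref{lem:domination} alone, and is not needed for the
proof of Theorem~\ref{thm:main}. For a nonnegative $v\in\Obb^2$, let
\[
h(v)=\rho\,v_1\abs{v_2'}+v_2\abs{v_1'}.
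\]

\begin{theorem}\label{thm:termination}
Let $v\in\Obb^2$ be strictly positive, with $v_1/v_2\in I_a$, and let
$z=A_a\m v$. Then $z\ge0$ and $h(z)<h(v)$. Consequently, the $T$-orbit of
every point of $K\cap I_0$ reaches $0$ or $\infty$.
\end{theorem}

\begin{proof}
The vector $z$ represents a point of $I_0$ and $A_az>0$, so $z\ge0$. If $z$
has a zero entry then $h(z)=0<h(v)$; assume then $z>0$. Write $\hat v$ for the
row vector $(\abs{v_2'},\abs{v_1'})$, so that $h(v)=\hat vSv$. The formula for
the inverse of a $2\times2$ matrix gives $\hat z\le\hat v\abs{A_a'}$. By
Lemma~\ref{lem:domination} and~\eqref{eq:transfer}, the matrix
$SA_a-\abs{A_a'}S$ is nonnegative and nonzero. Since $\hat v$ and $z$ are
strictly positive,
\[
h(z)=\hat zSz\le\hat v\abs{A_a'}Sz<\hat vSA_az=h(v).
\]
Finally, $h(v)=\rho\abs\xi+\abs{\xi'}$ with $\xi=v_1v_2'\in\Obb$. The pairs
$(\xi,\xi')$ form a lattice in $\Rbb^2$, so $h$ takes finitely many values
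below any bound, and the descent must stop.
\end{proof}

\begin{example}
In case $(2,5,\infty)$ we have $\rho=1$. The orbit of $3$ is
$3\mapsto3-\tau\mapsto2-\tau\mapsto1\mapsto\infty$. Starting from $v=(3,1)$,
the successive values of $h$ are $6,5,3,2,0$.
\end{example}

\section{Decreasing blocks}\label{sec:blocks}

We recall~\cite[Definition~5.2]{panti} in our notation.

\begin{definition}\label{def:blocks}
Let $b_0\cdots b_u$ be a word with $u\ge1$, and let
$A=A_{b_0\cdots b_{u-1}}=\smat abcd$. The word is a \newword{decreasing block}
if the following conditions hold.
\begin{itemize}
\item[(i)] Neither $b_0$ nor $b_u$ is $r$.
\item[(ii)] The closure of $E^\sharp(A)$ contains $I_{b_u}$.
\item[(iii)] If $A$ has a zero entry, then every
$x\in\partial E^\sharp(A)\cap\partial I_{b_u}$ satisfies
\[
t(A)\max\bigl(\abs{a'x'+b'},\abs{c'x'+d'}\bigr)>\max\bigl(\abs{x'},1\bigr).
\]
\end{itemize}
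A set of decreasing blocks is \newword{complete} if it contains a prefix of
every infinite sequence that neither starts with $r$ nor ends with
$\overline p$ for a parabolic letter $p$.
\end{definition}

For $k\ge1$, let $\Bcal_k$ be the set of words $b_0\cdots b_u$ such that
$b_0\ne r$ and $u$ is the $5k$th turn. By the proof of
Theorem~\ref{thm:gap}, $\Bcal_k$ consists of finitely many patterns, in which
only the lengths of the parabolic runs are free.

\begin{theorem}\label{thm:main}
For each of the nine algorithms and all sufficiently large $k$, the set
$\Bcal_k$ is a complete set of decreasing blocks. Moreover, for
$b_0\cdots b_u\in\Bcal_k$ and $A=A_{b_0\cdots b_{u-1}}$, we have
$f_A\ge4t(A)$ on all of $I_{b_u}$.
\end{theorem}

Before the proof, we spell out the consequences. Let $x\in K\cap I_0$ have a
symbolic orbit that begins with a block $b_0\cdots b_u\in\Bcal_k$. Then
$x=A*T^u(x)$ with $T^u(x)\in I_{b_u}$, and Lemma~\ref{lem:height} gives
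\[
H\bigl(T^u(x)\bigr)\le\tfrac12H(x).
\]
As $b_u\ne r$, the next block can start at position $u$. This is property~(H),
without the exceptional case of equality allowed in~\cite[\S5]{panti}. Since
$H\ge1$, the symbolic orbit has finitely many turns, and by (T2) it ends with
$\overline r$ or with a parabolic $\overline1$. The only points with these
symbolic orbits are $\infty$ and $0$, so we find again that the algorithm
terminates.

Either proof of termination yields~\cite[Theorem~5.4]{panti}; the deduction is
essentially the one given there.

\begin{theorem}\label{thm:cusps}
If a noncocompact triangle group has quadratic invariant trace field $K$, then
the cross-ratios of its cusps form the set $\PP^1K$.
\end{theorem}

\begin{proof}
There are sixteen such groups~\cite[\S6]{nugentvoight}. Nine are the groups
$\Delta(l,m,\infty)$ with $(l,m)$ in Table~\ref{table}. The other seven are
$\Delta(n,n,\infty)$ for $n=5,8,10,12$ and $\Delta(n,\infty,\infty)$ for
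$n=4,5,6$, which have index $2$ in $\Delta(2,n,\infty)$ and
$\Delta(2,2n,\infty)$, respectively. Passing to finite index changes neither
$K$ nor the cusps, and conjugation preserves cross-ratios. We may thus take
the group to be $\Gamma=D\langle Q,R\rangle D\m$, whose set of cusps is
$X=\Gamma*\infty$, and prove that $X=\PP^1K$.

The entries of $sDQD\m$ and $sDRD\m$ are among $0,-1,s^2,s\lambda_l,s\lambda_m$,
which lie in $K$; hence $X\subseteq\PP^1K$. As $F$ normalizes
$\langle Q,R\rangle$, the set $X$ is invariant under $DFD\m$. It therefore
contains $0$ and is invariant under every $A_a^{\pm1}$. By termination it
contains $K\cap I_0$, and by applying the translation $A_r\m$ repeatedly we
obtain all of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (T2), every sequence considered in the definition of completeness has a
prefix in $\Bcal_k$. Let $b_0\cdots b_u\in\Bcal_k$ and
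$A=A_{b_0\cdots b_{u-1}}$. Condition~(i) holds because $u$ is a turn.
Condition~(iii) is void, because $A$ is strictly positive by (T1). It remains
to prove the inequality $f_A\ge4t(A)$ on $I_{b_u}$, which implies~(ii). Let
$\kappa=\max(\rho,\rho\m)$ and $\mu=\max_a\norm{A_a}$, and let $\varepsilon>0$
be the smallest entry occurring in those products $A_aA_b$ that are strictly
positive.

The word $b_0\cdots b_{u-1}$ has $5k-1$ turns. By Theorem~\ref{thm:gap}
and~\eqref{eq:transfer} we have $\abs{A'}\le\theta^kSAS\m\le\kappa\theta^kA$,
and therefore
\[
t(A)\le2\kappa\theta^k\norm A.
\]

A point $x\in I_{b_u}$ is represented by $v=A_{b_u}z$, with $z\ge0$ and
$\norm z=1$; in particular $\norm v\le\mu$. Since $u$ is a turn,
$A_{b_{u-1}}A_{b_u}$ is strictly positive, so both entries of $A_{b_{u-1}}v$
are at least $\varepsilon$. Writing $A=YA_{b_{u-1}}$ with $Y\ge0$, we get
$\norm{Av}\ge\varepsilon\norm Y\ge\varepsilon\mu\m\norm A$, and therefore
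\[
f_A(x)\ge\varepsilon\mu^{-2}\norm A.
\]
Comparing the two displays, we see that $f_A\ge4t(A)$ on $I_{b_u}$ as soon as
$8\kappa\mu^2\theta^k\le\varepsilon$.
\end{proof}

\begin{remark}
The constants $\theta,\kappa,\mu,\varepsilon$ are determined by finitely many
explicit matrices, so a suitable $k$ can be computed. We have not tried to
make it small. The particular blocks listed in~\cite[\S5]{panti} are shorter
than ours, and our argument says nothing about those lists.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bogomolnyschmit}
E.~Bogomolny and C.~Schmit,
\emph{Multiplicities of periodic orbit lengths for non-arithmetic models},
J. Phys. A \textbf{37} (2004), 4501--4526; arXiv:nlin/0312057.

\bibitem{bombierigubler}
E.~Bombieri and W.~Gubler,
\emph{Heights in Diophantine geometry},
Cambridge University Press, 2006.

\bibitem{bhs}
Y.~Bugeaud, P.~Hubert, and T.~A. Schmidt,
\emph{Transcendence with Rosen continued fractions},
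J. Eur. Math. Soc. \textbf{15} (2013), 39--51; arXiv:1007.2050.

\bibitem{cohenwolfart}
P.~Cohen and J.~Wolfart,
\emph{Modular embeddings for some non-arithmetic Fuchsian groups},
Acta Arith. \textbf{56} (1990), 93--110.

\bibitem{egno}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik,
\emph{Tensor categories},
American Mathematical Society, 2015.

\bibitem{leutbecher67}
A.~Leutbecher,
\emph{\"Uber die Heckeschen Gruppen $\mathfrak G(\lambda)$},
Abh. Math. Sem. Univ. Hamburg \textbf{31} (1967), 199--205.

\bibitem{leutbecher74}
A.~Leutbecher,
\emph{\"Uber die Heckeschen Gruppen $G(\lambda)$. II},
Math. Ann. \textbf{211} (1974), 63--86.

\bibitem{mcmullen03}
C.~T. McMullen,
\emph{Teichm\"uller geodesics of infinite complexity},
Acta Math. \textbf{191} (2003), 191--223.

\bibitem{mcmullen22}
C.~T. McMullen,
\emph{Billiards, heights, and the arithmetic of non-arithmetic groups},
Invent. Math. \textbf{228} (2022), 1309--1351.

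\bibitem{nugentvoight}
S.~Nugent and J.~Voight,
\emph{On the arithmetic dimension of triangle groups},
Math. Comp. \textbf{86} (2017), 1979--2004.

\bibitem{panti}
G.~Panti,
\emph{Decreasing height along continued fractions},
Ergodic Theory Dynam. Systems \textbf{40} (2020), 763--788; arXiv:1802.09378.

\bibitem{schmutzwolfart}
P.~Schmutz Schaller and J.~Wolfart,
\emph{Semi-arithmetic Fuchsian groups and modular embeddings},
J. London Math. Soc. (2) \textbf{61} (2000), 13--24.

\bibitem{winsor}
K.~Winsor,
\emph{Hecke triangle groups and special hyperbolic elements},
preprint, 2026; arXiv:2605.30064.

\end{thebibliography}

\end{document}
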